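\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28truemm]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{cond}{Condition (A)}
\newtheorem*{MainTheorem}{Theorem~\ref{thm:pull}}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\adele}{\mathbb{A}}
\newcommand{\rmu}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfk}{\boldsymbol{k}}
\newcommand{\bfl}{\boldsymbol{l}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calo}{\mathcal{O}}
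\newcommand{\kp}{K^+}
\newcommand{\tp}{{}^t\!}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\Re}{\mathrm{Re}}
\DeclareMathOperator{\tr}{Tr}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the pullback formula on $\rmu_{n,n}$]
{A short proof of the pullback formula for vector-valued hermitian modular forms on $\rmu_{n,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takeda's pullback formula for vector-valued hermitian modular forms over a CM field.
The variable of the Klingen--Eisenstein series is removed before any local computation is made.
The archimedean integral then follows from the mean value property on a circle and Schur's lemma.
The spherical integral is evaluated by one elementary induction, valid at split, inert and ramified primes.
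\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Restrict a Siegel Eisenstein series to a product of two smaller groups and pair it with a cuspidal eigenform.
The result is a standard $L$-function times a Klingen--Eisenstein series.
For Siegel modular forms this goes back to Garrett~\cite{Ga84} and B\"ocherer~\cite{Bo}.
Vector-valued weights were reached by means of differential operators, for symmetric tensors in~\cite{BSY} and in general by Kozima~\cite{Ko}, who used the operators of Ibukiyama~\cite{Ib99}.
For unitary groups there are the formulas of Shimura~\cite{Sh97,Sh00}, and versions in the language of automorphic representations~\cite{SU,EW}.

Takeda~\cite{T} proved the formula for vector-valued hermitian modular forms over an arbitrary CM field, and applied it to congruences and to Fourier coefficients~\cite{T3,T4}.
The recent paper~\cite{T4} still relies on~\cite{T} for the unfolding and for the spherical and archimedean integrals, and we know of no other proof in this generality.
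Our aim is to give a simpler one.

Let $K$ be a CM field with maximal real subfield $\kp$, and let $\bfa$ be the set of infinite places of $\kp$.
Fix integers $n_1\geq n_2\geq1$ with sum $n$, a non-zero integral ideal $\frakn$ of $\kp$, positive integers $\kappa=(\kappa_v)_{v\in\bfa}$, and partitions $(\bfk_v,\bfl_v)_{v\in\bfa}$ with at most $n_2$ parts.
Let $\rho_{n_2}$ be the product of $\det^\kappa$ and the representation of highest weight $(\bfk,\bfl)$, and let $\bbd$ be a differential operator satisfying Condition~(A) of Section~\ref{sec:diff} for these weights.
Let $\chi$ be a Hecke character of $K$ whose conductor divides $\frakn$ and whose infinity type is $\prod_v(x_v/|x_v|)^{\kappa_v}$.
For a holomorphic cusp form $f$ of degree $n_2$, put
\[
f^\dagger_\chi(g)=\chi(\det g)^{-1}\,\overline{f(g^\natural)},\qquad g^\natural=\sigma g\sigma,\qquad \sigma=\begin{pmatrix}0&I_{n_2}\\ I_{n_2}&0\end{pmatrix}.
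\]
The quotient of $L$-functions $D_S(s,f;\eta)$ is defined in Section~\ref{sec:forms}, and the Eisenstein series in Section~\ref{sec:eis}.
The map $\iota$ is the diagonal embedding, and $\theta$ is the element chosen in Section~\ref{sec:unfold}.

\begin{MainTheorem}
Let $\Re(s)>n$, let $S$ be the set of places dividing $\frakn$, and let $f\in\mathcal{A}_{0,n_2}(\rho_{n_2},\frakn)$ be a Hecke eigenform.
\begin{enumerate}
\item When $n_1=n_2$,
\[
\bigl(f,(\bbd E^\theta_{n,\kappa})(\iota(g_1,*),\bar s)\bigr)
=c(s,\rho_{n_2})\prod_{v\in S}[\calk_{n_2,v}:\calk_{n_2,v}(\frakn)]^{-1}\cdot D_S(s,f;\bar\chi)\,\overline{f^\dagger_\chi(g_1)}.
\]
\item When $\frakn=\calo_{\kp}$,
\[
\bigl(f,(\bbd E_{n,\kappa})(\iota(g_1,*),\bar s)\bigr)
=c(s,\rho_{n_2})\,D(s,f;\bar\chi)\,\overline{[f^\dagger_\chi]_{n_2}^{n_1}(g_1,\bar s)}.
\]
\end{enumerate}
The scalar $c(s,\rho_{n_2})$ is given by \eqref{eq:c} and is independent of $n_1$.
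\end{MainTheorem}

This is the main theorem of~\cite{T}, with the misprints listed in Remark~\ref{rem:misprints} corrected.
The lower bounds on $\kappa_v$ assumed there are not needed.

The proof in~\cite{T} quotes a double coset decomposition and Shimura's evaluation of the spherical integral~\cite[Theorem~19.8]{Sh00}.
It studies $\bbd$ through Gaussian integrals and Howe duality.
The longest local computation is the archimedean one, which is made at a general point $g_1$ with a Cholesky decomposition and a Cayley transform depending on $g_1$.

We use none of these.
The terms of the Eisenstein series are indexed by Lagrangian subspaces, which fall into two classes.
One class contributes nothing, and in the other a stabilizer moves $g_1$ to the identity.
All local kernels can then be read off from the single matrix~\eqref{eq:lower}.
At infinity, one average over a circle both evaluates $f$ at the origin and removes the dependence on $n_1$.
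At the good finite places, row and column operations lower the degree by one.
(A reader content to quote Shimura's theorem, as~\cite{T} does, can omit the proofs of Lemmas~\ref{lem:U} and~\ref{lem:Z}.)
We also need no factorization of $f$ into local components and no structure theory of holomorphic discrete series.
Beyond linear algebra, we quote only the general results in Fact~\ref{fact}.

The ingredients have precedents, and our contribution is the way they are combined.
Sorting Lagrangians by their intersection with a summand is the method of Piatetski-Shapiro and Rallis~\cite{GPSR}.
It is well known that the unfolded integral is a Klingen section; see~\cite{Sh97,SU,EW,Ho}, and~\cite[\S3]{T4} at the primes dividing the level.
Rotation of the bounded domain occurs at the end of the computations in~\cite{Ko,T}.
Schur's lemma is customary for archimedean doubling integrals, whose values are studied in~\cite{Ga08,EL,T2}.
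Our induction at the finite places is modelled on the work of Murase and Sugano~\cite{MS} and on the multiplicativity theorem of Lapid and Rallis~\cite{LR}.

Section~2 fixes the conventions on modular forms.
Section~3 proves two lemmas on differential operators, and Section~4 recalls the Eisenstein series.
Section~5 contains the unfolding, the local computations and the proof of the theorem.

\medskip
\textbf{Notation.}
We write $i=\sqrt{-1}$, $X^*=\tp\bar X$, and $X\oplus Y$ for a block diagonal matrix.
Put $m=[\kp:\bbq]$, let $\adele$ be the adele ring of $\kp$, and let $\chi_K$ be the quadratic character of $K/\kp$.
For a place $v$ of $\kp$, put $K_v=K\otimes\kp_v$ and $\nm{x}=|x\bar x|_v$; the idele norm of $K$ is also written $\nm{\cdot}$.
For a character $\eta$ of $K_v^\times$, put $\tilde\eta(x)=\eta(\bar x)$.
The usual local $L$-factors of characters are written $L_{K_v}$ and $L_{\kp_v}$.
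A fixed CM type identifies $K_v$ with $\bbc$ for $v\in\bfa$.
Families indexed by $\bfa$ are treated as single matrices, and a power such as $\det(X)^{\kappa-2s}$ means $\prod_v\det(X_v)^{\kappa_v-2s}$.

\section{Hermitian Modular Forms}\label{sec:forms}
In this section and in Section~\ref{sec:eis} the degree $n$ is arbitrary.
Let $H_n=K^{2n}$ be the space of row vectors with the form $xJ_ny^*$, where $J_n=\smat{0&I_n\\-I_n&0}$.
Its isometry group $\rmu_n$ acts on the right.
The points of $\rmu_n$ over $\kp$, $\kp_v$, $\kp\otimes\mathbb{R}$ and $\adele$ are denoted by $G_n$, $G_{n,v}$, $G_{n,\infty}$ and $G_{n,\adele}$, and similarly for subgroups.

For $0\leq r\leq n$, write vectors as $(x_1,x_2,x_3,x_4)$, with blocks of sizes $n-r,r,n-r,r$.
Let $P_{n,r}$ be the stabilizer of $X_0=\{(0,0,x_3,0)\}$, and $U_{n,r}$ its unipotent radical.
The elements of $P_{n,r}$ are the products $u\,\bft(A)\bfs(h)$, where $u\in U_{n,r}$, $\bft(A)=A\oplus I_r\oplus A^{*-1}\oplus I_r$, and $\bfs(h)$ acts on $(x_2,x_4)$ by $h\in G_r$.

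For $n\geq n_2$, let $V_n=\bigotimes_{v\in\bfa}\mathbb{S}_{\bfk_v}(\bbc^n)\otimes\mathbb{S}_{\bfl_v}(\bbc^n)$, where $\mathbb{S}$ denotes a Schur functor.
It carries an irreducible polynomial action $\tau_n(A,B)$ of pairs $A,B\in M_n(\bbc)^\bfa$.
From tensor space it inherits a complex conjugation and a hermitian product, linear in the first variable.
The conjugate of $\tau_n(A,B)$ is $\tau_n(\bar A,\bar B)$ and its adjoint is $\tau_n(A^*,B^*)$.
For $n_2\leq r\leq n$ we embed $V_r$ in $V_n$ by the last $r$ coordinates.
Our weights are
\[
\rho_n(A,B)=\det(A)^\kappa\,\tau_n(A,B),\qquad \rho'_n(A,B)=\det(A)^\kappa\,\tau_n(B,A).
\]

\subsection{As Functions on $\rmu(n,n)$}
Put $\frakc=\frac1{\sqrt2}\smat{I&iI\\ iI&I}$.
For $g=\smat{A&B\\C&D}\in G_{n,\infty}$, write $\frakc^{-1}g\frakc=\smat{a&b\\c&d}$, that is,
\begin{equation}\label{eq:cayley}
\sqrt2\,g\frakc=\begin{pmatrix}A+iB&iA+B\\ C+iD&iC+D\end{pmatrix}=\begin{pmatrix}a+ic&b+id\\ ia+c&ib+d\end{pmatrix}.
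\end{equation}
The matrix $\frakc^{-1}g\frakc$ preserves $I\oplus(-I)$.
Hence $W=bd^{-1}$ satisfies
\begin{equation}\label{eq:rel}
c=W^*a,\quad a-Wc=a^{*-1},\quad (aa^*)^{-1}=I-WW^*,\quad (dd^*)^{-1}=I-W^*W,
\end{equation}
and $\det g=\det d/\det\bar a=\det a/\det\bar d$.
Let $\calk_{n,\infty}$ be the subgroup where $W=0$.
Then $G_{n,\infty}/\calk_{n,\infty}$ is the bounded domain $\mathfrak{S}_n=\{W\mid I-W^*W>0\}$.
The point of the hermitian upper half space given by $g$, and the usual automorphy factor, are
\[
Z=(W+iI)(iW+I)^{-1},\qquad M(g)=(iC+D,\ i\bar C+\bar D)=\bigl((I+iW)d,\ (I+i\,\tp W)\bar a\bigr).
\]
A function $\phi$ on $G_{n,\infty}$ is \emph{holomorphic of weight $\rho$} if $\rho(M(g))\phi(g)$ is a holomorphic function of $Z$.
Equivalently,
\begin{equation}\label{eq:hol}
\phi(g)=\rho(d,\bar a)^{-1}F(W)\quad\text{with $F$ holomorphic on $\mathfrak{S}_n$.}
\end{equation}
As in~\cite{T}, the group $\calk_{n,\infty}$ has volume $1$ and the quotient has the measure $\det(\mathrm{Im}\,Z)^{-2n}dZ$.
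Here $dZ$ is Lebesgue measure in the hermitian real and imaginary parts, and $dW$ is defined likewise.
Since $Z=iI+2W+\cdots$, this invariant measure equals
\begin{equation}\label{eq:measure}
2^{2mn^2}\det(I-W^*W)^{-2n}\,dW.
\end{equation}

\subsection{As Functions on Unitary Groups over the Adeles}
For finite $v$, let $\calk_{n,v}=G_{n,v}\cap\GL_{2n}(\calo_{K_v})$ have volume $1$, and let $\calk_{n,v}(\frakn)$ be its principal congruence subgroup of level $\frakn$.
Put $\calk_n(\frakn)=\calk_{n,\infty}\prod_{v\nmid\infty}\calk_{n,v}(\frakn)$.

\begin{dfn}
For $\rho=\rho_n$ or $\rho_n'$, the space $\mathcal{A}_{0,n}(\rho,\frakn)$ consists of the cuspidal functions $f:G_n\backslash G_{n,\adele}\to V_n$ of moderate growth which are right invariant under $\prod_{v\nmid\infty}\calk_{n,v}(\frakn)$ and for which $g\mapsto f(hg)$ is holomorphic of weight $\rho$ on $G_{n,\infty}$ for every $h\in G_{n,\adele}$.
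\end{dfn}

The Petersson product is $(f,f')=\int_{G_n\backslash G_{n,\adele}}\langle f(g),f'(g)\rangle\,dg$.
For finite $v\nmid\frakn$, the Hecke algebra of $(G_{n,v},\calk_{n,v})$ acts by $(T\cdot f)(h)=\int f(hg^{-1})T(g)\,dg$.
A Hecke eigenform is a common eigenvector for all these $v$.

For unramified characters $\alpha=(\alpha_1,\dots,\alpha_n)$ of $K_v^\times$, let $\phi_\alpha$ be the spherical vector of the principal series.
It is given recursively, starting from $1$ in degree $0$, by
\begin{equation}\label{eq:phi}
\phi_\alpha(u\,\bft(a)\bfs(h)k)=\alpha_1(a)\nm{a}^{n-1/2}\phi_{(\alpha_2,\dots,\alpha_n)}(h)
\end{equation}
for $u\,\bft(a)\bfs(h)\in P_{n,n-1,v}$ and $k\in\calk_{n,v}$.
We use the following general results; see~\cite{Sa,Ca,Sh97} for (1) and (2), and~\cite[I.2, II.1]{MW} for (3) and (4).

\begin{fact}\label{fact}
\begin{enumerate}
\item \textup{(Iwasawa)} $G_{n,v}=P_{n,r,v}\calk_{n,v}$ at every place $v$.
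\item \textup{(Satake)} Every character of the Hecke algebra has the form $T\mapsto\int T(g)\phi_\alpha(g)\,dg$, with $\alpha$ unique up to the Weyl group.
\item Cusp forms are rapidly decreasing on Siegel sets, and in particular bounded.
\item \textup{(Godement)} Put $\mathsf{h}(g)=\nm{\det A}$ for $g=u\,\bft(A)\bfs(h)k\in P_{n,r,\adele}\calk_n(\calo_{\kp})$.
For $t>n+r$, the series $\sum_{\gamma\in P_{n,r}\backslash G_n}\mathsf{h}(\gamma g)^t$ converges locally uniformly and has moderate growth.
\end{enumerate}
\end{fact}

Let $f$ be an eigenform with parameters $\alpha$ at $v$, and let $\eta$ be a Hecke character unramified at $v$.
We put
\begin{equation}\label{eq:D}
D_v(s,f;\eta)=\frac{\prod_{j=1}^nL_{K_v}(s-n+\frac12,\eta\alpha_j)\,L_{K_v}(s-n+\frac12,\tilde\eta\alpha_j^{-1})}{\prod_{j=0}^{2n-1}L_{\kp_v}(2s-j,\eta\chi_K^j)}.
\end{equation}
The numerator is the standard factor $L_v(s-n+\frac12,f\otimes\eta,\mathrm{St})$.
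(In~\cite[\S5.3.1]{T} the parameters are rescaled by powers of the order of the residue field.)
Let $D_S$ be the product of the $D_v$ over the finite places outside $S$, and let $D=D_\emptyset$.

\begin{lem}\label{lem:dagger}
If $f\in\mathcal{A}_{0,n_2}(\rho_{n_2},\frakn)$, then $f^\dagger_\chi\in\mathcal{A}_{0,n_2}(\rho'_{n_2},\frakn)$.
\end{lem}
\begin{proof}
The automorphism $\natural$ preserves rational points, principal congruence subgroups and the family of parabolic subgroups, so only \eqref{eq:hol} needs to be checked.
As $\sigma$ commutes with $\frakc$, the map $\natural$ exchanges $a$ with $d$ and replaces $W$ by $W^*$.
Write $f(h^\natural g)=\rho_{n_2}(d,\bar a)^{-1}F(W)$ for $g\in G_{n_2,\infty}$.
Since $\chi(\det g)=(\det d/\det\bar a)^\kappa$, we get
$f^\dagger_\chi(hg)=\chi(\det h)^{-1}\rho'_{n_2}(d,\bar a)^{-1}\overline{F(W^*)}$.
\end{proof}

\section{Differential Operators}\label{sec:diff}
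Here and in Section~\ref{sec:pull} we write
\[
r=n_2,\qquad q=n_1-n_2,\qquad n=n_1+n_2=q+2r.
\]
The embedding $\iota:\rmu_{n_1}\times\rmu_r\to\rmu_n$ sends the pair of matrices $\smat{A_j&B_j\\C_j&D_j}$ to $\smat{A_1\oplus A_2&B_1\oplus B_2\\ C_1\oplus C_2&D_1\oplus D_2}$.
It corresponds to an orthogonal decomposition $H_n=H_{n_1}\oplus H_r$.

\subsection{A Formula on Derivatives}
The elements $\pi^+_{v,jk}=\frakc\smat{0&e_{jk}\\0&0}\frakc^{-1}$ of the complexified Lie algebra of $G_{n,\infty}$ commute with each other; here $e_{jk}$ is a matrix unit.
So a vector-valued polynomial $P$ on $M_n(\bbc)^\bfa$ defines an operator $P(\pi^+)$, acting by differentiation on the right.
For $g\in G_{n,\infty}$, put
\[
\delta(g)=\det(iC+D),\quad \Delta(g)=(iC+D)^{-1}(C+iD),\quad \epsilon_\infty(g,s)=|\delta(g)|^{\kappa-2s}\delta(g)^{-\kappa}.
\]
The next formula is obtained in~\cite[\S3.1]{T} by Laplace transforms, following~\cite{Ib22}.

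\begin{lem}\label{lem:Q}
For every $s\in\bbc$, we have $P(\pi^+)\epsilon_\infty(g,s)=\epsilon_\infty(g,s)\,Q(\Delta(g),s)$, where
\begin{equation}\label{eq:Q}
Q(T,s)=P(\partial_X)\det(I_n+TX)^{-s-\kappa/2}\big|_{X=0}.
\end{equation}
\end{lem}
\begin{proof}
Put $\delta'(g)=\det(D-iC)/\det g$.
On $G_{n,\infty}$, formulas \eqref{eq:cayley} and \eqref{eq:rel} give $\delta=\det(I+iW)\det d$ and $\delta'=\det(I-iW^*)\det\bar d=\bar\delta$.
Thus $\epsilon_\infty=\delta^{-\kappa}(\delta\delta')^{\kappa/2-s}$ extends holomorphically to a neighbourhood of $G_{n,\infty}$ in $\GL_{2n}(\bbc)^\bfa$.
Multiply $g$ on the right by
\[
\exp\Bigl(\sum X_{v,jk}\pi^+_{v,jk}\Bigr)=\frakc\begin{pmatrix}I&X\\0&I\end{pmatrix}\frakc^{-1}.
\]
By \eqref{eq:cayley}, this fixes $C+iD$ and adds $(C+iD)X$ to $iC+D$.
Hence it fixes $\delta'$ and multiplies $\delta$ by $\det(I+\Delta(g)X)$.
Now apply $P(\partial_X)$ at $X=0$.
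\end{proof}

\subsection{Differential Operators on Automorphic Forms}
From now on $\bbd=P(\pi^+)$, where $P$ has values in $V_{n_1}\otimes V_r$ and satisfies the condition of~\cite{T}.
We state that condition in Ibukiyama's form (see~\cite{Ib99} and~\cite[\S3]{T2}).

\begin{cond}
Let $\mathrm{Res}$ denote restriction to block diagonal $Z$.
For all holomorphic functions $F$ on the upper half space of degree $n$, and all $(g_1,g_2)\in G_{n_1,\infty}\times G_{r,\infty}$,
\[
\mathrm{Res}\,P(\partial_Z)\bigl(F|_{\det^\kappa}\,\iota(g_1,g_2)\bigr)=\bigl(\mathrm{Res}\,P(\partial_Z)F\bigr)\big|_{\rho'_{n_1}\otimes\rho_r}(g_1,g_2).
\]
\end{cond}

For block diagonal matrices $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$, not necessarily invertible, put $\tau(A,B)=\tau_{n_1}(B_1,A_1)\otimes\tau_r(A_2,B_2)$.
Apply Condition~(A) to $F=\exp\tr(\tp\, TZ)$ and $\iota(g_1,g_2)=A^*\oplus A^{-1}$.
This gives
\begin{equation}\label{eq:Phom}
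P(BT\,\tp A)=\tau(A,B)P(T)
\end{equation}
for invertible $A$ and $B=\bar A$, hence for all $A,B$ by Zariski density.
Only \eqref{eq:Phom} is used in the proof.
Up to transposition of $T$, it is one of the two conditions by which~\cite{T} describes these operators; the other, pluriharmonicity, plays no role here.

\begin{lem}\label{lem:hom}
\begin{enumerate}
\item $Q(AT\,\tp B,s)=\tau(A,B)Q(T,s)$.
\item For $k\in\calk_{n_1,\infty}$, we have $(\bbd\epsilon_\infty)(g\,\iota(k,I),s)=(\rho'_{n_1}(M(k))^{-1}\otimes1)(\bbd\epsilon_\infty)(g,s)$.
\item The polynomial $P^\flat(T)=P(0_q\oplus T)$ on $M_{2r}(\bbc)^\bfa$ has values in $V_r\otimes V_r$.
If $Q^\flat$ is formed from it by \eqref{eq:Q}, then $Q(0_q\oplus T,s)=Q^\flat(T,s)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\det(I+AT\,\tp BX)=\det(I+TX')$ with $X'=\tp BXA$, and the chain rule gives $\partial_X=B\,\partial_{X'}\tp A$.
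Now use \eqref{eq:Phom}.

(2) If $\frakc^{-1}k\frakc=a\oplus d$, then $a$ and $d$ are unitary and $M(k)=(d,\bar a)$.
By \eqref{eq:cayley}, right multiplication by $\iota(k,I)$ multiplies $\delta$ by $\det d$ and changes $\Delta$ into $(d^{-1}\oplus I)\,\Delta\,\tp(\bar a^{-1}\oplus I)$.
Now use (1) and Lemma~\ref{lem:Q}.

(3) For the first claim, take $A=B=0_q\oplus I_{2r}$ in \eqref{eq:Phom}.
For the second, note that $\det(I_n+(0_q\oplus T)X)=\det(I_{2r}+TX^\flat)$, where $X^\flat$ is the lower right block of $X$.
\end{proof}

\begin{rem}\label{rem:flat}
Condition~(A) leaves a scalar free, so operators for different $n_1$ must be normalized before their constants are compared.
Applying the condition to functions of $Z^\flat$ and to $g_1\in\bfs(G_{r,\infty})$ shows that $P^\flat$ satisfies it for the pair $(r,r)$.
If $P\neq0$, its values span the irreducible space $V_{n_1}\otimes V_r$, so its projection $P^\flat$ is non-zero too.
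We take $P^\flat(\pi^+)$ as the operator for $(r,r)$.
A quantity determined by $P^\flat$ is then independent of $n_1$.
\end{rem}

\section{Hermitian Eisenstein Series}\label{sec:eis}
We suppress $\frakn$ and $\chi$ from the notation, and put $\omega_s=\chi\nm{\cdot}^s$.
The character $\chi$ is unitary.
The lower right block of $p\in P_{n,0,\adele}$ is denoted by $D_p$.

\begin{dfn}
Let $\epsilon(\,\cdot\,,s)$ be the function on $G_{n,\adele}$ supported on $P_{n,0,\adele}\calk_n(\frakn)$ and given there by
$\epsilon(pk,s)=\omega_s(\det D_p)^{-1}\delta(k_\infty)^{-\kappa}$.
Put
\[
E_{n,\kappa}(g,s)=\sum_{\gamma\in P_{n,0}\backslash G_n}\epsilon(\gamma g,s),\qquad
E^\theta_{n,\kappa}(g,s)=E_{n,\kappa}(g\theta^{-1},s)\quad\Bigl(\theta\in\prod_{v\nmid\infty}\calk_{n,v}\Bigr).
\]
\end{dfn}

The function $\epsilon$ is a product of local factors, and its archimedean part is $\epsilon_\infty$.

\begin{dfn}
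For $r\leq n$ and $f\in\mathcal{A}_{0,r}(\rho'_r,\frakn)$, let $\epsilon(f)_r^n(\,\cdot\,,s)$ be the function supported on $P_{n,r,\adele}\calk_n(\frakn)$ and given there by
\begin{equation}\label{eq:klingen}
\epsilon(f)_r^n(u\,\bft(A)\bfs(h)k,s)=\omega_s(\det A^*)\,\rho'_n(M(k_\infty))^{-1}f(h).
\end{equation}
The Klingen--Eisenstein series is $[f]_r^n(g,s)=\sum_{\gamma\in P_{n,r}\backslash G_n}\epsilon(f)_r^n(\gamma g,s)$.
In particular $[f]_r^r=f$.
\end{dfn}

For archimedean $p=u\,\bft(A)\bfs(h)$, both components of $M(p)$ are block lower triangular, and $\rho'_n(M(p))$ acts on $V_r$ as $\det(A^*)^{-\kappa}\rho'_r(M(h))$.
Hence \eqref{eq:klingen} is well defined and agrees with the section used in~\cite{T}.
By Fact~\ref{fact}, the two series converge absolutely for $\Re(s)>n$ and $\Re(s)>n+r$ respectively.

\section{Pullback Formula}\label{sec:pull}
We keep the notation of Section~\ref{sec:diff}.
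Assume that $\Re(s)>n$, and that either $q=0$ or $\frakn=\calo_{\kp}$.
Fix an eigenform $f\in\mathcal{A}_{0,r}(\rho_r,\frakn)$.
The Petersson product is taken in the second variable: for $w\in V_r$ and $x\otimes y\in V_{n_1}\otimes V_r$, we put $\langle w,x\otimes y\rangle=\langle w,y\rangle\,\bar x$.

\subsection{Coset Decomposition}
By Witt's theorem, sending $\gamma$ to the row space of its lower half identifies $P_{n,0}\backslash G_n$ with the set of Lagrangians $\Lambda=\Lambda^\perp$ of $H_n=H_{n_1}\oplus H_r$.
The element
\[
\xi=\begin{pmatrix}I_n&0\\0_q\oplus\sigma&I_n\end{pmatrix}
\quad\text{corresponds to}\quad
\Lambda_0=\bigl\{\bigl((0,x_2,x_3,x_4),\,(x_2,x_4)\sigma\bigr)\bigr\}.
\]

\begin{lem}\label{lem:lag}
\begin{enumerate}
\item Suppose $Y=\Lambda\cap H_r\neq0$, and let $N_Y$ be the unipotent radical of the stabilizer of $Y$ in $\rmu_r$.
Then $\iota(I,N_Y)$ stabilizes $\Lambda$.
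\item Each Lagrangian with $\Lambda\cap H_r=0$ occurs exactly once among the $\Lambda_0\,\iota(\gamma_1,\gamma_2)$, where $\gamma_1$ runs over representatives of $P_{n_1,r}\backslash G_{n_1}$ and $\gamma_2$ over $G_r$.
\item For $p=u\,\bft(A)\bfs(h)\in P_{n_1,r,\adele}$, the element $\iota(p,h^\natural)$ stabilizes $\Lambda_0\otimes\adele$ and has determinant $\det(A^*)^{-1}\det h$ on it.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Lambda=\Lambda^\perp$, the projection of $\Lambda$ to either summand is the orthogonal complement of its intersection with that summand.

(1) For $u\in N_Y$ we have $Y^\perp(u-1)\subset Y$.
Therefore $\Lambda(\iota(I,u)-1)\subset Y\subset\Lambda$.

(2) Put $X=\Lambda\cap H_{n_1}$.
Then $\Lambda$ projects onto $H_r$, and isomorphically onto $X^\perp$.
So $\dim X=q$, and $\Lambda/X$ is the graph of an isomorphism $X^\perp/X\to H_r$ which changes the sign of the form.
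Conversely, every totally isotropic $X$ of dimension $q$ together with such an isomorphism gives a Lagrangian of this kind.
The group $G_{n_1}$ is transitive on the spaces $X$, and the stabilizer of $X_0$ is $P_{n_1,r}$.
For fixed $X$, the group $G_r$ is simply transitive on the isomorphisms.

(3) As $\sigma h^\natural=h\sigma$, the element acts by $A^{*-1}$ on $X_0$ and by $h$ on $\Lambda_0/X_0$.
\end{proof}

\subsection{Reduction to a Convolution}\label{sec:unfold}
Let $\theta_v=\xi$ for $v\mid\frakn$ and $\theta_v=I$ otherwise.
Put
\[
\varphi(g)=(\bbd\epsilon)(g\theta^{-1},\bar s)\quad(g\in G_{n,\adele}),\qquad
\Phi(g)=\varphi(\xi\,\iota(I,g))\quad(g\in G_{r,\adele}).
\]

\begin{prop}\label{prop:reduce}
Suppose that there is $\lambda\in\bbc$ such that
\begin{equation}\label{eq:conv}
\int_{G_{r,\adele}}\langle f(hg),\Phi(g)\rangle\,dg=\lambda f(h)\qquad(h\in G_{r,\adele}).
\end{equation}
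Then $\bigl(f,(\bbd E^\theta_{n,\kappa})(\iota(g_1,*),\bar s)\bigr)=\lambda\,\overline{[f^\dagger_\chi]_r^{n_1}(g_1,\bar s)}$.
\end{prop}
\begin{proof}
Right translates and right derivatives of $\epsilon$ transform under $P_{n,0,\adele}$ as $\epsilon$ does.
They are therefore bounded by multiples of $\mathsf{h}^{\Re(s)}$.
By Fact~\ref{fact}(3) and (4), we may differentiate term by term and rearrange the sums and integrals below.

Put $\varphi_\Lambda(g)=\varphi(\gamma g)$ if $\gamma$ corresponds to $\Lambda$.
Then $\bbd E^\theta_{n,\kappa}=\sum_\Lambda\varphi_\Lambda$, and
\begin{equation}\label{eq:stab}
\varphi_\Lambda(xg)=\omega_{\bar s}(\det x|_\Lambda)^{-1}\varphi_\Lambda(g)\quad\text{whenever $x\in G_{n,\adele}$ stabilizes $\Lambda\otimes\adele$.}
\end{equation}
Let $E_Y(g)$ be the sum of $\varphi_\Lambda(\iota(g_1,g))$ over the $\Lambda$ with $\Lambda\cap H_r=Y$.
We have $E_{Y\gamma}(g)=E_Y(\gamma g)$ for $\gamma\in G_r$.
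So the $G_r$-orbit of $Y$ contributes the integral of $\langle f,E_Y\rangle$ over $\mathrm{Stab}_{G_r}(Y)\backslash G_{r,\adele}$.
If $Y\neq0$, then $E_Y$ is left invariant under $N_{Y,\adele}$ by \eqref{eq:stab} and Lemma~\ref{lem:lag}(1), and the integral vanishes because $f$ is cuspidal.
By Lemma~\ref{lem:lag}(2), the term $Y=0$ contributes
\[
\sum_{\gamma_1\in P_{n_1,r}\backslash G_{n_1}}\mathcal{I}(\gamma_1g_1),\qquad
\mathcal{I}(g_1)=\int_{G_{r,\adele}}\langle f(g),\varphi(\xi\,\iota(g_1,g))\rangle\,dg.
\]

In both of our cases every $g_1$ has the form $u\,\bft(A)\bfs(h)k$ with $k\in\calk_{n_1}(\frakn)$.
The finite part of $k$ does not affect $\varphi$, since $\theta$ normalizes $\calk_n(\frakn)$.
Substitute $h^\natural g$ for $g$, and apply \eqref{eq:stab}, Lemma~\ref{lem:lag}(3) and Lemma~\ref{lem:hom}(2).
As $\nm{\det h}=1$, hypothesis \eqref{eq:conv} gives
\[
\overline{\mathcal{I}(g_1)}=\omega_{\bar s}(\det A^*)\,\chi(\det h)^{-1}\rho'_{n_1}(M(k_\infty))^{-1}\,\overline{\lambda f(h^\natural)}
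=\bar\lambda\,\epsilon(f^\dagger_\chi)_r^{n_1}(g_1,\bar s).\qedhere
\]
\end{proof}

\subsection{Local Computations}
The kernel factors as $\Phi=\Phi_\infty\prod_{v\nmid\infty}\Phi_v$.
For $g=\smat{A&B\\C&D}$, the lower half of $\xi\,\iota(I,g)$ is
\begin{equation}\label{eq:lower}
\left(\begin{array}{ccc|ccc}0_q&0&0&I_q&0&0\\0&0&A&0&I_r&B\\0&I_r&C&0&0&D\end{array}\right).
\end{equation}
Apart from the blocks of size $q$ and the order of the columns, this is $(I_{2r}\ \ g)$.

\subsubsection{Good Non-archimedean Factors}
Let $v\nmid\frakn$ be finite, and write $E=K_v$, $F=\kp_v$ and $\calo=\calo_{K_v}$.
The rings of integers have volume $1$.
Invertible fractional ideals of $\calo$ are principal, so unramified characters can be evaluated on them.
For a matrix $X$ over $E$ of full row rank, let $[X]$ be the ideal generated by its maximal minors.
Thus $[AXk]=\det(A)[X]$ if $A$ is invertible over $E$ and $k$ is invertible over $\calo$.
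For any matrix $X$, let $\nu(X)=[I\ \,X]^{-1}$ be its denominator.
The ideal $\nu(X)^{-1}$ is generated by $1$ and all the minors of $X$.

The maximal minors of the lower half of $pk\in P_{n,0,v}\calk_{n,v}$ generate $\det(D_p)\calo$.
So \eqref{eq:lower} gives
\begin{equation}\label{eq:Phiv}
\Phi_v(g)=\omega_{\bar s}(\nu(g)).
\end{equation}

For unramified characters $\psi_1,\psi_2$, in the range of absolute convergence, we have
\begin{equation}\label{eq:elem}
\sum_{c,d}\psi_1(c)\psi_2(d)=\frac{L_E(0,\psi_1)L_E(0,\psi_2)}{L_E(0,\psi_1\psi_2)},\qquad
\int_{E^\ell}\psi_1(\nu(y))\,dy=\frac{L_E(-\ell,\psi_1)}{L_E(0,\psi_1)},
\end{equation}
where $c,d$ run over coprime integral ideals.
The first identity comes from extracting the greatest common divisor of a pair of ideals.
For the second, $L_E(0,\psi_1)\psi_1(\nu(y))$ is the sum of $\psi_1(\frakb)$ over the integral $\frakb$ with $\frakb y\subset\calo^\ell$, and for given $\frakb$ these $y$ have volume $\nm{\frakb}^{-\ell}$.
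The same argument applies over $F$.

In the next two lemmas, $\eta$ is an unramified character of $E^\times$, $\psi=\tilde\eta\nm{\cdot}^s$, and $\Re(s)$ is large.
Put $\ell=2r-2$ and $J=J_{r-1}$, and order the coordinates of $H_r$ as $(x_1;x_2,x_4;x_3)$.
The elements of $U=U_{r,r-1,v}$ are then
\[
u=\begin{pmatrix}1&y&z\\0&I_\ell&Jy^*\\0&0&1\end{pmatrix},\qquad y=(y_1,y_2)\in E^{r-1}\times E^{r-1},\quad z=x+y_1y_2^*,\quad x\in F.
\]
We take $du=dy\,dx$.
Conjugation by $\bft(a)$ multiplies this measure by $\nm{a}^{2r-1}$.

\begin{lem}\label{lem:U}
For coprime $c,d\in\calo\cap E^\times$ and $h\in G_{r-1,v}$,
\[
\int_U\psi\bigl(\nu(\bft(c)^{-1}u\,\bft(d)\bfs(h))\bigr)\,du
=\psi(c\bar d)\,\frac{\psi(\nu(h))}{\nm{\nu(h)}}\cdot\frac{L_E(2s-2r+1,\eta\tilde\eta)}{L_F(2s,\eta)\,L_F(2s-1,\eta\chi_K)}.
\]
\end{lem}
\begin{proof}
Let $g=\bft(c)^{-1}u\,\bft(d)\bfs(h)$.
Multiplying $(I\ \,g)$ on the left by $c\oplus I\oplus\bar d$, we get
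\[
c\bar d\,[I\ \,g]=\begin{bmatrix}c&0&0&d&yh&z/\bar d\\0&I&0&0&h&Jy^*/\bar d\\0&0&\bar d&0&0&\bar c\end{bmatrix}
=\begin{bmatrix}1&0&yh&z\\0&I&h&Jy^*\end{bmatrix}.
\]
For the second equality we use that $c$ and $d$ are coprime.
Unimodular operations turn columns $1$ and $4$ into $\tp(1,0,0)$ and $0$, and columns $3$ and $6$ into $\tp(*,*,1)$ and $\tp(z,Jy^*,0)$.
The last row then has a single non-zero entry $1$, and is deleted together with its column.

Next we remove $h$.
By \eqref{eq:lower}, a permutation of coordinates turns $(I\ \,h)$ into the lower half of an element of $G_{\ell,v}$, and turns the form $(-J)\oplus J$ into $J_\ell$.
The Iwasawa decomposition therefore gives $k\in\GL_{2\ell}(\calo)$ and $\gamma\in\GL_\ell(E)$ with
\[
kJ_\ell k^*=(-J)\oplus J,\qquad (I\ \,h)k=(0\ \,\gamma^{-1}),\qquad \nu(h)=\det(\gamma)\calo.
\]
Write $(0\ \,yh)k=(y'\ \,y'')$.
Comparing inner products before and after applying $k$, we find
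\[
\gamma Jy^*=-y'^*,\qquad y'y''^*-y''y'^*=yJy^*=z-\bar z.
\]
So $x'=z+y''y'^*$ lies in $F$.
Since $y'=yJ\gamma^*$ and $x'-x$ depends only on $y$, we have $dy'\,dx'=\nm{\nu(h)}\,dy\,dx$.
Now apply $k$ to the two middle block columns, multiply the second block row by $\gamma$, and use it to clear $y''$.
This gives
\[
c\bar d\,\nu(h)\,[I\ \,g]=\begin{bmatrix}1&y'&0&x'\\0&0&I&-y'^*\end{bmatrix}.
\]
The last ideal is generated by $1$, $x'$, the entries of $y'$ and of $\bar y'$, and the products $y'_j\bar y'_{j'}$.
If $b$ generates $\nu(y')$, it equals $(b\bar b)^{-1}\calo+x'\calo$.
Thus
\[
\nu(g)=c\bar d\cdot\nu(h)\cdot b\bar b\cdot\nu(b\bar bx').
\]
Integrate over $x'$ and then over $y'$, using \eqref{eq:elem}.
The result is $\psi(c\bar d)\psi(\nu(h))\nm{\nu(h)}^{-1}$ times
\[
\int_F\psi(\nu(x))\,dx\int_{E^\ell}\psi(b\bar b)\nm{b}^{-1}dy'
=\frac{L_F(2s-1,\eta)}{L_F(2s,\eta)}\cdot\frac{L_E(2s-1-\ell,\eta\tilde\eta)}{L_E(2s-1,\eta\tilde\eta)}.
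\]
Finally, $L_E(2s-1,\eta\tilde\eta)=L_F(2s-1,\eta)L_F(2s-1,\eta\chi_K)$.
\end{proof}

\begin{lem}\label{lem:Z}
The integral $Z_r(s)=\int_{G_{r,v}}\psi(\nu(g))\phi_\alpha(g)\,dg$ converges absolutely and equals the right side of \eqref{eq:D} in degree $r$.
\end{lem}
\begin{proof}
Write $g=u\,\bft(a)\bfs(h)k$, so that $dg=\nm{a}^{1-2r}du\,d^\times a\,dh\,dk$ with $\mathrm{vol}(\calo^\times)=1$.
Write $a=d/c$ in lowest terms, and replace $u$ by $\bft(c)^{-1}u\,\bft(c)$.
The powers of the norm coming from $dg$, from \eqref{eq:phi} and from this substitution multiply to $\nm{cd}^{1/2-r}$.
By Lemma~\ref{lem:U},
\[
Z_r(s)=Z_{r-1}(s-1)\,\frac{L_E(2s-2r+1,\eta\tilde\eta)}{L_F(2s,\eta)L_F(2s-1,\eta\chi_K)}\sum_{c,d}(\tilde\eta\alpha_1^{-1})(c)\,(\eta\alpha_1)(d)\,\nm{cd}^{s-r+1/2},
\]
where $Z_{r-1}$ is formed with $(\alpha_2,\dots,\alpha_r)$ and $Z_0=1$.
By \eqref{eq:elem}, this is
\[
Z_r(s)=Z_{r-1}(s-1)\,\frac{L_E(s-r+\frac12,\eta\alpha_1)\,L_E(s-r+\frac12,\tilde\eta\alpha_1^{-1})}{L_F(2s,\eta)\,L_F(2s-1,\eta\chi_K)},
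\]
and the formula follows by induction.
The same computation, with every character replaced by its absolute value, proves absolute convergence.
\end{proof}

Take $\eta=1$ and $\alpha_j=\nm{\cdot}^{j-r-1/2}$, so that $\phi_\alpha=1$.
All the series in the two proofs then converge for $\Re(s)>2r-1$, and we obtain
\begin{equation}\label{eq:L1}
\int_{G_{r,v}}|\Phi_v(g)|\,dg=\prod_{j=0}^{2r-1}\frac{L_E(\Re(s)-j,1)}{L_F(2\Re(s)-j,\chi_K^j)}.
\end{equation}
The product of these numbers over $v\nmid\frakn$ converges for $\Re(s)>2r$.

\begin{prop}\label{prop:good}
For finite $v\nmid\frakn$ and $h\in G_{r,\adele}$, we have $\int_{G_{r,v}}f(hg)\overline{\Phi_v(g)}\,dg=D_v(s,f;\bar\chi)f(h)$.
\end{prop}
\begin{proof}
Since $g^{-1}=J_rg^*J_r^{-1}$, we have $\nu(g^{-1})=\overline{\nu(g)}$.
By \eqref{eq:Phiv}, the integral is $\int f(hg^{-1})\psi(\nu(g))\,dg$ with $\eta=\bar\chi_v$.
The restriction of $\psi\circ\nu$ to finitely many double cosets lies in the Hecke algebra.
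So for large $\Re(s)$ the claim follows from Lemma~\ref{lem:Z} by dominated convergence.
As $f$ is bounded, \eqref{eq:L1} shows that the integral is holomorphic for $\Re(s)>2r$, and the identity extends to that region.
\end{proof}

\subsubsection{Bad Non-archimedean Factors}
Here $v\mid\frakn$, and so $q=0$.

\begin{prop}\label{prop:bad}
The function $\Phi_v$ is the characteristic function of $\calk_{r,v}(\frakn)$.
Consequently,
\[
\int_{G_{r,v}}f(hg)\overline{\Phi_v(g)}\,dg=[\calk_{r,v}:\calk_{r,v}(\frakn)]^{-1}f(h).
\]
\end{prop}
\begin{proof}
If $g\in\calk_{r,v}(\frakn)$, then $\xi\,\iota(I,g)\xi^{-1}\in\calk_{n,v}(\frakn)$ and $\Phi_v(g)=1$.
Conversely, if $\Phi_v(g)\neq0$, then $\xi\,\iota(I,g)=pk\xi$ with $p\in P_{n,0,v}$ and $k\in\calk_{n,v}(\frakn)$.
By \eqref{eq:lower}, the matrix $D_p^{-1}(I\ \,g)$ is integral and congruent to $(I\ \,I)$ modulo $\frakn$.
Hence $D_p$, and then $g$, is integral and congruent to $I$.
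\end{proof}

\subsubsection{Archimedean Factors}
For $W\in\mathfrak{S}_r$, put
\begin{gather*}
R(W)=\begin{pmatrix}-W&I_r\\ I_r&W^*(I_r-WW^*)^{-1}\end{pmatrix},\\
\Omega(W)=2^{2mr(r-s)}\det(I_r-W^*W)^{s-\kappa/2-2r}\,\rho_r(I_r-W^*W,\ I_r-\overline W\,\tp W).
\end{gather*}

\begin{prop}\label{prop:arch}
There is a scalar $c(s,\rho_r)$ such that
\begin{equation}\label{eq:c}
c(s,\rho_r)\,w=\int_{\mathfrak{S}_r}\bigl\langle\Omega(W)w,\ Q^\flat(R(W),\bar s)\bigr\rangle\,dW\qquad(w\in V_r).
\end{equation}
The function $\Phi_\infty$ is integrable, and every bounded holomorphic function $\phi$ of weight $\rho_r$ satisfies
\[
\int_{G_{r,\infty}}\langle\phi(g),\Phi_\infty(g)\rangle\,dg=c(s,\rho_r)\,\phi(I).
\]
\end{prop}
\begin{proof}
Let $(\mathbf{C}\mid\mathbf{D})$ be the matrix \eqref{eq:lower}.
By \eqref{eq:cayley},
\[
i\mathbf{C}+\mathbf{D}=I_q\oplus\sqrt2\,\frakc\begin{pmatrix}I&b\\0&d\end{pmatrix},\qquad
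\mathbf{C}+i\mathbf{D}=iI_q\oplus\sqrt2\,\frakc\begin{pmatrix}0&a\\I&c\end{pmatrix}.
\]
So at the point $\xi\,\iota(I,g)$ we have $\delta=2^r\det d$ and, by \eqref{eq:rel},
\[
\Delta=iI_q\oplus\begin{pmatrix}-W&a^{*-1}\\ d^{-1}&d^{-1}c\end{pmatrix}=(I_{n_1}\oplus d^{-1})\,\bigl(iI_q\oplus R(W)\bigr)\,\tp(I_{n_1}\oplus\bar a^{-1}).
\]
The function $\Delta$ is continuous and left invariant under $P_{n,0,\infty}$, hence bounded.
By Lemma~\ref{lem:Q}, $\Phi_\infty$ is then bounded by a multiple of $\det(I-W^*W)^{\Re(s)}$.
This is integrable for the measure \eqref{eq:measure}, because $\Re(s)>2r$.
Moreover, Lemma~\ref{lem:hom}(1) gives
\[
\Phi_\infty(g)=2^{-2mr\bar s}\det(I-W^*W)^{\bar s-\kappa/2}\,\bigl(1\otimes\rho_r(d,\bar a)^{-1}\bigr)\,Q(iI_q\oplus R(W),\bar s).
\]
Writing $\phi$ as in \eqref{eq:hol}, and using \eqref{eq:rel} and \eqref{eq:measure}, we obtain
\begin{equation}\label{eq:int}
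\int_{G_{r,\infty}}\langle\phi(g),\Phi_\infty(g)\rangle\,dg=\int_{\mathfrak{S}_r}\bigl\langle\Omega(W)F(W),\ Q(iI_q\oplus R(W),\bar s)\bigr\rangle\,dW.
\end{equation}

Replace $W$ by $zW$, where $z\in\bbc$ and $|z|=1$.
This changes neither $\Omega$ nor $dW$, while
\[
iI_q\oplus R(zW)=(zI_{n_1}\oplus I_r)\,\bigl(i\bar zI_q\oplus R(W)\bigr)\,(I_{n_1}\oplus\bar zI_r).
\]
The corresponding factor in Lemma~\ref{lem:hom}(1) is $\tau_{n_1}(I,zI)\otimes\tau_r(I,\bar zI)=1$.
So the integrand becomes
\[
\bigl\langle\Omega(W)F(zW),\ Q(i\bar zI_q\oplus R(W),\bar s)\bigr\rangle.
\]
The pairing is conjugate-linear in its second argument, so this expression is holomorphic in $z$ on a neighbourhood of the closed unit disc.
Its mean over $|z|=1$ is therefore its value at $z=0$.
By Fubini's theorem and Lemma~\ref{lem:hom}(3), the integral \eqref{eq:int} equals the right side of \eqref{eq:c} with $w=F(0)=\phi(I)$, and the latter converges absolutely.
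Every $w\in V_r$ occurs in this way: the function $\rho_r(d,\bar a)^{-1}w$ is bounded, since $a^{-1}$ and $d^{-1}$ are bounded by \eqref{eq:rel}.

It remains to see that the endomorphism of $V_r$ on the right side of \eqref{eq:c} is a scalar.
For a pair $u=(u_1,u_2)$ of families of unitary matrices, replace $W$ by $\bar u_2Wu_1^{-1}$.
This conjugates $\Omega(W)$ by $\tau_r(u)$.
It changes $R(W)$ into $(\bar u_2\oplus u_1)\,R(W)\,\tp(\bar u_1\oplus u_2)$, and so multiplies $Q^\flat$ by $\tau_r(\bar u)\otimes\tau_r(u)$.
Hence the endomorphism commutes with every $\tau_r(u)$, and Schur's lemma applies.
\end{proof}

The three local results now give the main theorem.

\begin{thm}\label{thm:pull}
Let $\Re(s)>n$, let $S$ be the set of places dividing $\frakn$, and let $f\in\mathcal{A}_{0,n_2}(\rho_{n_2},\frakn)$ be a Hecke eigenform.
\begin{enumerate}
\item When $n_1=n_2$,
\[
\bigl(f,(\bbd E^\theta_{n,\kappa})(\iota(g_1,*),\bar s)\bigr)
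=c(s,\rho_{n_2})\prod_{v\in S}[\calk_{n_2,v}:\calk_{n_2,v}(\frakn)]^{-1}\cdot D_S(s,f;\bar\chi)\,\overline{f^\dagger_\chi(g_1)}.
\]
\item When $\frakn=\calo_{\kp}$,
\[
\bigl(f,(\bbd E_{n,\kappa})(\iota(g_1,*),\bar s)\bigr)
=c(s,\rho_{n_2})\,D(s,f;\bar\chi)\,\overline{[f^\dagger_\chi]_{n_2}^{n_1}(g_1,\bar s)}.
\]
\end{enumerate}
The scalar $c(s,\rho_{n_2})$ is given by \eqref{eq:c} and is independent of $n_1$.
\end{thm}
\begin{proof}
By \eqref{eq:L1} and Propositions~\ref{prop:bad} and~\ref{prop:arch}, the kernel $\Phi$ is integrable on $G_{r,\adele}$.
For finite $v\notin S$ we have $\Phi_v=1$ on $\calk_{r,v}$.
Since $f$ is bounded, Proposition~\ref{prop:good} gives $|D_v-1|\leq\int|\Phi_v|-1$, so the product $D_S$ converges absolutely.
The integral in \eqref{eq:conv} is the limit of the integrals over $G_{r,\infty}\times\prod_{v\in S'}G_{r,v}$, as the finite set $S'\supset S$ grows.
Evaluating these one place at a time by Propositions~\ref{prop:good}, \ref{prop:bad} and~\ref{prop:arch}, we obtain \eqref{eq:conv} with
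\[
\lambda=c(s,\rho_r)\prod_{v\in S}[\calk_{r,v}:\calk_{r,v}(\frakn)]^{-1}\cdot D_S(s,f;\bar\chi).
\]
Both formulas follow from Proposition~\ref{prop:reduce}.
Finally, \eqref{eq:c} involves the operator only through $P^\flat$, so it is independent of $n_1$ (Remark~\ref{rem:flat}).
\end{proof}

\begin{rem}\label{rem:misprints}
Our statement differs from the one printed in~\cite{T} at four points.
\begin{enumerate}
\item There $f^\dagger_\chi$ is defined with $\chi(\det g)$.
The inverse is needed for $f^\dagger_\chi$ to have weight $\rho'_{n_2}$, as the proof of Lemma~\ref{lem:dagger} shows.
\item The factor at $v\mid\frakn$ is printed as $[\calk_{n,v}:\calk_{n,v}(\frakn)]$.
With the measures of~\cite{T}, which are ours, it is the volume found in Proposition~\ref{prop:bad}.
\item The Klingen--Eisenstein series is printed with argument $s$.
It must be $\bar s$ for the right side to be holomorphic in $s$, as the left side is.
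\item The scalar $c(s,\rho_{n_2})$ is defined there by the same archimedean identity.
The integral printed for it has the exponent $\kappa/2-s-2n_2$, and already for scalar weights it diverges when $\Re(s)$ is large.
Formula \eqref{eq:c} is that integral, after a rotation of the variable by $i$, with its signs and its power of $2$ corrected.
As a check, $m=n_2=1$ and $P=1$ give $c=2^{2-2s}\pi/(s+\kappa/2-1)$.
At $s=\kappa/2$ this is the constant in the reproducing formula for the upper half plane.
\end{enumerate}
The first two corrections already appear in~\cite[\S3]{T4}.
The holomorphy of $f$, which the proof in~\cite{T} uses, is also made explicit in~\cite[\S2]{T4}.
\end{rem}

\end{document}
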